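\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\newtheorem*{Def*}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}

\begin{document}

\title{Stationary Distributions of General Permutation Processes.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a permutation process, particles are moved by finite permutations of the sites, each permutation having its own rate. We prove that for every irreducible shift invariant permutation process on $\Z^d$ the extremal stationary distributions are the homogeneous product measures. Kovchegov obtained this for symmetric rates, assuming that the permutations have bounded size and that those with a common range have comparable rates. All three assumptions are removed. The theorem extends to primitive rates on virtually nilpotent groups, and to no other finitely generated group. On an arbitrary infinite finitely generated group we show that the extremal distributions correspond to harmonic functions, provided the size of the permutations has a finite moment of some positive order. This can fail if no moment is assumed.
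\end{abstract}

\section{Introduction.}

Let $S$ be a countably infinite group with identity $e$, the main case being $S=\Z^d$. The range of a permutation $\sigma$ of $S$ is $R(\sigma)=\{x:\sigma(x)\neq x\}$, and $\sigma$ is called finite if its range is finite. Suppose each finite permutation other than the identity is given a rate $q(\sigma)\geq 0$, and put $\Sigma=\{\sigma:q(\sigma)>0\}$. The {\it permutation process} $\eta_t\in\{0,1\}^S$ makes the transitions
$$\eta\rightarrow\eta\circ\sigma^{-1}\quad\text{at rate}\quad q(\sigma).$$
The model was proposed by T.~Liggett and studied by Y.~Kovchegov in \cite{kov}. When $\Sigma$ consists of transpositions it is the symmetric exclusion process.

Two conditions are in force throughout. The rates are {\it shift invariant}: $q(g\sigma g^{-1})=q(\sigma)$, where $g\in S$ acts by left multiplication. Also, each site is moved at a finite rate:
\begin{equation}\label{PL}
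M:=\sum_{\sigma:\,e\in R(\sigma)}q(\sigma)<\infty .
\end{equation}
The rates are {\it irreducible} if the group $G$ generated by $\Sigma$ is transitive on $S$, and {\it symmetric} if $q(\sigma)=q(\sigma^{-1})$ for all $\sigma$. Finite permutations have finite order, so $\Sigma$ also generates $G$ as a semigroup.

Write $\I$ for the set of stationary distributions, $\I_e$ for its extreme points, and $\nu_\rho$ for the product measure of density $\rho$. There are two earlier results that we extend. The first is due to F.~Spitzer \cite{spitzer} and T.~Liggett \cite{lig73}; see Chapter VIII of \cite{ips}.

\begin{thm*}
For the exclusion process with an irreducible symmetric kernel, $\I_e$ is in one-to-one correspondence with the harmonic functions of the kernel that take values in $[0,1]$.
\end{thm*}

The second is the main theorem of \cite{kov}.

\begin{thm*}
Let $S=\Z^d$, and let the rates be irreducible and symmetric. Assume that
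\begin{itemize}
\item[(I)] $|R(\sigma)|$ is bounded on $\Sigma$;
\item[(II)] there is a $c>0$ such that $q(\sigma')\geq c\,q(\sigma)$ whenever $R(\sigma')=R(\sigma)$.
\end{itemize}
Then $\I_e=\{\nu_\rho:0\leq\rho\leq1\}$.
\end{thm*}

For non-symmetric rates, \cite{kov} determines the stationary distributions that are shift invariant, again under (I) and (II).

\begin{example}
On $\Z$, give rate one to the cycles $x\to x+1\to x+2\to x$ and rate zero to everything else. These rates are not symmetric and violate (II). Giving rate one to the products $(x\ \,x+1)(x+2\ \,x+3)$ instead produces symmetric rates that violate (II).
\end{example}

In Section \ref{nil} we show that on $\Z^d$ irreducibility alone gives $\I_e=\{\nu_\rho\}$ (Theorem \ref{Zd}), and we find all finitely generated groups with the analogous property (Theorem \ref{groups}). In Section \ref{general} we prove the Spitzer--Liggett theorem for permutation processes on arbitrary groups, under a moment condition (Theorem \ref{moment}). Section \ref{examples} shows that this condition cannot be omitted.

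The proof in \cite{kov} goes by showing that bounded harmonic functions of the $n$-particle system are constant. The general duality criteria of \cite{rs} and \cite{rw} rest on the same property. We will see in Section \ref{examples} that it can fail for two particles on $\Z$, so another method is needed. We attach a pseudometric on $S$ to each stationary distribution and prove that it vanishes. The pseudometric compares the densities in two blocks, somewhat as in the two-blocks estimate of \cite{gpv}.

\subsection{Construction of the process. Duality.}

Give each $\sigma\in\Sigma$ an independent Poisson clock of rate $q(\sigma)$. The value $\eta_t(x)$ is defined by tracing the site $x$ back to time zero through the permutations whose clocks have rung. By (\ref{PL}) this takes finitely many steps, and we obtain a Feller process with semigroup $S_t$.

Let $X^x_t$ be the path that starts at $x$ and goes from $y$ to $\sigma^{-1}(y)$ whenever the clock of $\sigma$ rings. All the paths use the same clocks, so paths from different sites never meet. Each is a random walk on $S$, and
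\begin{equation}\label{equi}
(gX^x_t)_{x\in S}\ \text{ has the same law as }\ (X^{gx}_t)_{x\in S},\qquad g\in S.
\end{equation}
For $\bx=(x_1,\dots,x_n)$, the vector $X^{\bx}_t=(X^{x_1}_t,\dots,X^{x_n}_t)$ is a Markov chain on $S^n$ with jump rate at most $nM$. It preserves the set $T_n$ of vectors with distinct entries. We write $P_t$ for its semigroup, whatever the value of $n$, and call a bounded $f$ {\it harmonic} if $P_tf=f$ for all $t$.

Reversal of time shows that $(\eta_t(x))_x$ has the law of $(\eta_0(X^x_t))_x$. Hence the correlation functions $f_\mu(\bx)=\int\eta(x_1)\cdots\eta(x_n)\,d\mu$ satisfy
$$f_{\mu S_t}=P_tf_\mu .$$
This duality requires no symmetry. It shows that $\mu\in\I$ if and only if $f_\mu$ is harmonic for every $n$. By de Finetti's theorem, $\mu$ is a mixture of the $\nu_\rho$ if and only if it is {\it exchangeable}, that is, $f_\mu$ is constant on each $T_n$. Such measures are always stationary. So $\I_e=\{\nu_\rho\}$ holds precisely when every $\mu\in\I$ is exchangeable.

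A chain with bounded rates is a discrete time chain run for a Poisson number of steps. Poisson laws whose means differ by a constant become close in total variation as the means grow. Therefore, for bounded $\phi$ and fixed $s$,
\begin{equation}\label{time}
\lim_{t\to\infty}\|P_{t+s}\phi-P_t\phi\|_\infty=0 .
\end{equation}
Consequently every pointwise limit point of $P_t\phi$ as $t\to\infty$ is harmonic, and every weak limit point of $\mu S_t$ is stationary.

\subsection{Primitive rates.}\label{prim}

We call the rates {\it primitive} if the only $G$-invariant equivalence relations on $S$ are equality and the relation with a single class. Primitive rates are irreducible. Primitivity is necessary for $\I_e=\{\nu_\rho\}$. Indeed, given any other invariant relation, we may fill or empty each class according to its own fair coin. The resulting measure is stationary and not exchangeable.

We will use the Jordan--Wielandt theorem (see Section 3.3 of \cite{dm}): {\it a primitive group of finite permutations of an infinite set contains all even finite permutations.}

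\begin{lem}\label{tf}
If $S$ is torsion-free, then irreducible rates are primitive.
\end{lem}

{\it Proof:} Call a $G$-invariant equivalence relation proper if it has more than one class. By transitivity its classes have equal size, and some $\sigma\in\Sigma$ moves some class to a different one. That class lies in $R(\sigma)$, so the classes are finite.

Fix $\sigma_0\in\Sigma$ with $\sigma_0(e)=v\neq e$. If the classes had more than $|R(\sigma_0)|$ points, each shift of $\sigma_0$ would fix a point of every class, and so would preserve every class. Then $g$ would be equivalent to $gv$ for all $g$, which is impossible because $v$ has infinite order. We can therefore choose a proper relation $\sim$ with classes of the largest possible size. The action of $G$ on its classes is primitive, hence doubly transitive by the Jordan--Wielandt theorem.

Let $\approx$ be any proper relation, and suppose $x\approx y$ but $x\not\sim y$. By double transitivity, every $\sim$-class contains a point that is $\approx$-equivalent to a point in the $\sim$-class of $x$. There are only finitely many such points, a contradiction. So $\sim$ contains all proper relations, including its own shifts, and is thus shift invariant. The class of $e$ is then a finite subgroup of $S$, which must be trivial. Hence equality is the only proper relation. $\square$

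\section{Permutation processes on $\Z^d$ and on nilpotent groups.}\label{nil}

Our main result is the following.

\begin{thm}\label{Zd}
For every irreducible permutation process on $\Z^d$,
$$\I_e=\{\nu_\rho:0\leq\rho\leq1\}.$$
Moreover, for any initial distribution $\mu$, all weak limit points of $\mu S_t$ as $t\to\infty$ are mixtures of the $\nu_\rho$.
\end{thm}

By Lemma \ref{tf} and (\ref{time}), it follows from part (a) of the next theorem. Recall that a group is virtually nilpotent if it has a nilpotent subgroup of finite index.

\begin{thm}\label{groups}
(a) If $S$ is virtually nilpotent, then $\I_e=\{\nu_\rho:0\leq\rho\leq1\}$ if and only if the rates are primitive.

(b) If $S$ is finitely generated and not virtually nilpotent, there are primitive symmetric rates with a stationary distribution that is not exchangeable.
\end{thm}

Two facts about a single random walk are needed. On a virtually nilpotent group, every irreducible random walk has only constant bounded harmonic functions (\cite{dyn}, \cite{jaw}). On any other finitely generated group, some symmetric step distribution $p$ of full support has a non-constant harmonic function $\alpha:S\to[0,1]$ (Theorem 1 of \cite{fhtv}).

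Part (b) is immediate from the second fact. Give the transposition $(x\ y)$ the rate $p(x^{-1}y)$ and start from the product measure with densities $\alpha(x)$. Any limit point is stationary and has the same densities. The substance of the theorem is part (a), which depends on the following notion.

\begin{Def*}
A bounded pseudometric $D$ on $S$ is {\bf flat} if
$$\lim_{t\to\infty}E\,D(X^x_t,X^x_th)=0\quad\text{for all }x,h\in S.$$
\end{Def*}

Fix a non-principal ultrafilter $\mathcal{U}$ on the integer times $t\geq0$. For a bounded pseudometric $D$ put
$$\widehat D(x,y)=\lim_{t\to\mathcal U}E\,D(X^x_t,X^y_t).$$
This is again a bounded pseudometric. It is harmonic by (\ref{time}), so repeating the operation does not change it.

\begin{thm}\label{flat}
Let $S$ be virtually nilpotent. If $D$ and $\widehat D$ are both flat, then $\widehat D=0$.
\end{thm}

After three lemmas on the finite system we deduce Theorem \ref{groups}(a) from Theorem \ref{flat}. The latter is proved at the end of the section.

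\subsection{The finite system.}

In this subsection $S$ is any countably infinite group and the rates are primitive.

\begin{lem}\label{move}
For each $n$ and $h\neq e$ there is a $c>0$ such that $P_1(\bx,\tau\bx)\geq c$ for all $\bx\in S^n$ and all transpositions $\tau=(y\ \,yh)$, $y\in S$.
\end{lem}

{\it Proof:} By (\ref{equi}) we may take $y=e$. Fix $n+1$ disjoint pairs $\{u_j,v_j\}$ in $S\setminus\{e,h\}$. One of them contains no entry of $\bx$, and for that $j$ the even permutation $\tau_j=(e\ h)(u_j\ v_j)$ sends $\bx$ to $\tau\bx$. By the Jordan--Wielandt theorem we can write each $\tau_j$, once and for all, as a product $\sigma_l^{-1}\cdots\sigma_1^{-1}$ with $\sigma_i\in\Sigma$. It remains to multiply the bounds
$$P_{1/l}(\by,\sigma_i^{-1}\by)\geq\min\{1,q(\sigma_i)/l\}\exp(-nM/l),$$
which hold for all $\by\in S^n$. $\square$

\medskip
For $x\neq y$, the relative position $(X^x_t)^{-1}X^y_t$ is a Markov chain on $S\setminus\{e\}$. It is irreducible by Lemma \ref{move}. Let $K_t$ be its transition function, and let $K^*_t$ be the same object for the rates $q^*(\sigma)=q(\sigma^{-1})$.

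\begin{lem}\label{sep}
We have $K_t(a,b)=K_t^*(b,a)$, and $K_t(a,b)\to0$ as $t\to\infty$.
\end{lem}

{\it Proof:} Let $r(a,b)$ be the total rate of those $\sigma$ whose range meets $\{e,a\}$ and for which $\sigma^{-1}(e,a)=(g,gb)$ for some $g$. Here $a=b$ is allowed. Define $r^*$ in the same way from $q^*$. For such a $\sigma$, the shift $g^{-1}\sigma g$ sends $(e,b)$ to $(g^{-1},g^{-1}a)\neq(e,b)$. This correspondence is a bijection that preserves rates, and it gives $r(a,b)=r^*(b,a)$. Also $\sum_br(a,b)=\sum_br^*(a,b)$, both being the total rate of the permutations whose range meets $\{e,a\}$. So the two bounded generators are transposes of each other, which proves the identity.

In particular $\sum_aK_t(a,b)=1$. The state space is infinite, so Fatou's lemma rules out positive recurrence. Hence $K_t(a,b)\to0$. $\square$

\begin{lem}\label{shift}
If $f$ is harmonic on $S^n$, $\bx\in T_n$ and $h_1,\dots,h_n\in S$, then
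$$\lim_{t\to\infty}Ef(X^{x_1}_th_1,\dots,X^{x_n}_th_n)=f(\bx).$$
\end{lem}

{\it Proof:} For $\by\in S^n$ put $\by^{(i)}=(y_1h_1,\dots,y_ih_i,y_{i+1},\dots,y_n)$. Let $A$ be the set of $\by$ such that $\by^{(0)},\dots,\by^{(n)}$ all lie in $T_n$. By Lemma \ref{sep}, $P(X^{\bx}_t\in A)\to1$. For $\by\in A$, the vector $\by^{(i)}$ either equals $\by^{(i-1)}$ or is its image under the transposition $(y_i\ \,y_ih_i)$. By Lemma \ref{move}, there is thus a $c>0$ with $P_n(\by,\by^{(n)})\geq c$ on $A$. Therefore
$$c\,E\Big[\big|f\big((X^{\bx}_t)^{(n)}\big)-f(X^{\bx}_t)\big|;\,X^{\bx}_t\in A\Big]\leq E\big|f(X^{\bx}_{t+n})-f(X^{\bx}_t)\big| .$$
The right side tends to zero because $f(X^{\bx}_t)$ is a bounded martingale. Since $Ef(X^{\bx}_t)=f(\bx)$, the lemma follows. $\square$

\subsection{Proof of Theorem \ref{groups}(a).}

Necessity of primitivity was seen in \ref{prim}. Let $S$ be virtually nilpotent and the rates primitive. Take $\mu\in\I$, write $f=f_\mu$, and set
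$$a=\sup_{x\neq y}f(x,y),\qquad \delta(x,y)=\begin{cases}a-f(x,y)&\text{if }x\neq y,\\ 0&\text{if }x=y.\end{cases}$$
Then $0\leq\delta\leq1$ and $\delta$ is harmonic on $S^2$. For a set $F\subset S$ of $m$ elements define the block density
$$\rho_F(x)=\frac1m\sum_{h\in F}\eta(xh),$$
regarded as an element of $L^2(\mu)$, whose norm we denote by $\|\cdot\|$.

\subsubsection{The function $\sqrt\delta$ is a pseudometric.}

Let $v(x)=\|\rho_F(x)\|^2$. Expanding the square gives
\begin{equation}\label{vup}
v(x)\leq a+\frac1m-\frac1{m^2}\sum_{h,h'\in F}\delta(xh,xh').
\end{equation}
For $x\neq y$, Lemma \ref{shift} gives, as $t\to\infty$,
\begin{equation}\label{two}
B_t(x,y):=E\|\rho_F(X^x_t)-\rho_F(X^y_t)\|^2=P_tv(x)+P_tv(y)-2f(x,y)+o(1).
\end{equation}
All limit points of $P_tv$ are harmonic for one particle, hence constant. So $P_tv(x)-P_tv(z)\to0$ for all $x,z$. Since $B_t\geq0$, (\ref{two}) shows that $\liminf_tP_tv(z)\geq f(x,y)$ for all $x\neq y$. Thus
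\begin{equation}\label{vlow}
\liminf_{t\to\infty}P_tv(z)\geq a,\qquad z\in S.
\end{equation}
From (\ref{vup}), (\ref{two}) and (\ref{vlow}) we obtain
\begin{equation}\label{blocks}
2\delta(x,y)\leq\liminf_{t\to\infty}B_t(x,y)\leq\limsup_{t\to\infty}B_t(x,y)\leq2\delta(x,y)+\frac2m .
\end{equation}
By Minkowski's inequality $\sqrt{B_t}$ satisfies the triangle inequality. As $m$ is arbitrary, so does $\sqrt\delta$.

\subsubsection{The pseudometric is flat.}

Fix $z$, and let $\bar\delta(x,y)$ be a pointwise limit of $E\,\delta(X^z_tx,X^z_ty)$ along some sequence $t\to\infty$. By (\ref{equi}), $\delta(gx,gy)$ is harmonic in $(x,y)$ for each $g$. Hence $\bar\delta$ is harmonic. By (\ref{vup}) and (\ref{vlow}),
$$\sum_{h,h'\in F}\bar\delta(h,h')\leq|F|\quad\text{for every finite }F\subset S.$$
We apply this bound to the set $X^x_tF\cup X^y_tF$, which has at most $2m$ points. Since $\bar\delta\geq0$, Lemma \ref{shift} gives for $x\neq y$
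$$m^2\,\bar\delta(x,y)=\lim_{t\to\infty}E\sum_{h,h'\in F}\bar\delta(X^x_th,X^y_th')\leq2m .$$
Letting $m\to\infty$ we get $\bar\delta=0$. This holds for every limit point, so $E\,\delta(X^z_t,X^z_th)\to0$ for all $z$ and $h$. Thus $D=\sqrt\delta$ is flat.

\subsubsection{Exchangeability.}

Jensen's inequality and the harmonicity of $\delta$ give $\widehat D\leq D$, so $\widehat D$ is flat too. By Theorem \ref{flat}, $\widehat D=0$. Since $\delta=P_t\delta\leq P_tD$, it follows that $\delta=0$.

Now let $(x,x_2,\dots,x_n)$ and $(y,x_2,\dots,x_n)$ belong to $T_n$. By Lemma \ref{shift}, the difference of the values of $f$ at these two points is
$$\lim_{t\to\infty}E\int\big(\rho_F(X^x_t)-\rho_F(X^y_t)\big)\prod_{i=2}^n\rho_F(X^{x_i}_t)\,d\mu .$$
By (\ref{blocks}) and the Cauchy--Schwarz inequality, this is at most $\sqrt{2/m}$ in absolute value, so it is zero. Any two points of $T_n$ can be joined within $T_n$ by changing one entry at a time. Hence $f$ is constant on $T_n$ and $\mu$ is exchangeable. $\square$

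\subsection{Proof of Theorem \ref{flat}.}

\subsubsection{Abelian case.}

This case is all that Theorem \ref{Zd} requires. By (\ref{equi}), commutativity and the flatness of $D$,
$$\widehat D(hx,hy)=\lim_{t\to\mathcal U}E\,D(X^x_th,X^y_th)=\widehat D(x,y).$$
So $\widehat D(x,xh)=E\,\widehat D(X^x_t,X^x_th)$ for all $t$. The right side tends to zero because $\widehat D$ is flat.

\subsubsection{General case.}

Let $N$ be a nilpotent subgroup of finite index, with upper central series $\{e\}=N_0\subset N_1\subset\dots\subset N_s=N$. Fix a finite set of coset representatives, and write each $x\in S$ uniquely as $x=\bar xu_x$, with $\bar x\in N$ and $u_x$ a representative.

The permutations need not respect the cosets of $N_k$, so the process cannot be projected to a quotient. We make an induction on the symmetries of $D$ instead. For $0\leq j\leq k\leq s$, say that $D$ has {\it type} $(k,j)$ if, for all $x,y\in S$,
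$$D(gx,gy)=D(x,y)\ \text{ for }g\in N_k,\qquad D(gx,x)=0\ \text{ for }g\in N_j .$$
Every $D$ has type $(0,0)$. We prove the theorem for type $(k,j)$ by downward induction on $k$ and, for fixed $k$, by downward induction on $j$.

Let $k=s$ and put $X=X^e_t$. Then
$$D(x,y)=D(\bar Xx,\bar Xy)=D(Xu_X^{-1}x,\,Xu_X^{-1}y).$$
As $u_X$ takes finitely many values, flatness makes the mean of the right side tend to zero. So $D=0$.

Now let $k<s$. It is enough to prove
\begin{equation}\label{goal}
\widehat D(hx,hy)=\widehat D(x,y)\qquad\text{for all }h\in N_{k+1}.
\end{equation}
Indeed, $\widehat D$ is then flat, harmonic and of type $(k+1,0)$, and the induction hypothesis applied to it gives $\widehat D=0$.

Fix $h\in N_{k+1}$ and define
$$\gamma(x)=h\bar xh^{-1}u_x,\qquad D_1(x,y)=D(\gamma(x),\gamma(y)).$$
Since $h$ is central in $N$ modulo $N_k$, we have $\gamma(x)\in N_kx$. On the other hand $\gamma(x)=hx\cdot u_x^{-1}h^{-1}u_x$, and the last factor takes finitely many values. So (\ref{equi}) and the flatness of $D$ give
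$$E\,D\big(\gamma(X^x_tb),\,hX^x_t\big)\to0\qquad\text{for all }x,b\in S.$$
It follows that $D_1$ is flat and that $\widehat{D_1}(x,y)=\widehat D(hx,hy)$. In particular $\widehat{D_1}$ is flat, and (\ref{goal}) amounts to $\widehat{D_1}=\widehat D$.

If $j=k$, then $\gamma(x)\in N_jx$, so $D_1=D$ and we are done. If $j<k$, introduce
$$\psi_x(w)=D(x,w\gamma(x))\quad(w\in N_k),\qquad D_2(x,y)=\sup_{w\in N_k}|\psi_x(w)-\psi_y(w)| .$$
Then $D_2$ is a bounded pseudometric, and we claim that
\begin{equation}\label{sand}
|D_1-D|\leq D_2\leq D_1+D .
\end{equation}
The upper bound is the triangle inequality together with $D(w\gamma(x),w\gamma(y))=D_1(x,y)$. For the lower bound choose $w\in N_k$ with $w\gamma(x)=x$. Then $\psi_x(w)=0$ and $D(x,w\gamma(y))=D_1(x,y)$, so
$$D_2(x,y)\geq D(y,w\gamma(y))\geq|D_1(x,y)-D(x,y)| .$$

Next we check that $D_2$ has type $(k,j+1)$. For $g\in N_k$ we have $\gamma(gx)=hgh^{-1}\gamma(x)$, whence
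$$\psi_{gx}(w)=\psi_x(g^{-1}w\,hgh^{-1}).$$
The map $w\mapsto g^{-1}w\,hgh^{-1}$ is a bijection of $N_k$ that does not depend on $x$. So $D_2(gx,gy)=D_2(x,y)$. If moreover $g\in N_{j+1}$, then $g$ is central in $N$ modulo $N_j$, and $g^{-1}w\,hgh^{-1}\in N_jw$. In that case $\psi_{gx}=\psi_x$, that is, $D_2(gx,x)=0$.

By the upper bound in (\ref{sand}), both $D_2$ and $\widehat{D_2}$ are flat. The induction hypothesis gives $\widehat{D_2}=0$. The lower bound in (\ref{sand}) now yields $\widehat{D_1}=\widehat D$. This proves Theorem \ref{flat}, and with it Theorems \ref{Zd} and \ref{groups}. $\square$

\section{General groups: ranges with a finite moment.}\label{general}

Let $\mathcal H$ be the set of functions $\alpha:S\to[0,1]$ that are harmonic for the walk $X^x_t$. Let $\nu_\alpha$ be the product measure with densities $\alpha(x)$. For $\alpha\in\mathcal H$ the martingale $\alpha(X^x_t)$ has a limit $W^x$. By duality $\mu_\alpha=\lim_t\nu_\alpha S_t$ exists and is stationary, with
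$$f_{\mu_\alpha}(\bx)=E[W^{x_1}\cdots W^{x_n}],\qquad\bx\in T_n .$$
In particular $f_{\mu_\alpha}(x)=\alpha(x)$. For a constant function $\rho$ we have $\mu_\rho=\nu_\rho$.

\begin{thm}\label{moment}
Suppose that the rates are primitive and that
$$\sum_{\sigma:\,e\in R(\sigma)}q(\sigma)\,|R(\sigma)|^\theta<\infty ,$$
where either $\theta=1$, or $S$ is finitely generated and $\theta>0$ is arbitrary. Then $\alpha\mapsto\mu_\alpha$ is a bijection from $\mathcal H$ onto $\I_e$.
\end{thm}

{\it Proof:} We first show that it suffices to represent each $\mu\in\I$ as
\begin{equation}\label{mix}
\mu=\int_{\mathcal H}\mu_\beta\,\lambda(d\beta)
\end{equation}
with $\lambda$ a probability measure. If $\mu$ is extremal, conditioning $\lambda$ on a set of positive measure leaves this mixture unchanged, and hence leaves the mean of each $\beta(x)$ unchanged. So $\lambda$ is a point mass.

Conversely, fix $\alpha\in\mathcal H$, and define $W^y_s$ like $W^y$ but from the clocks after time $s$. These variables are independent of $X^x_s$, and $W^x=W^y_s$ on $\{X^x_s=y\}$. As $s\to\infty$,
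$$\sum_yP_s(x,y)E[W^yW^x]=E[W^xW^x_s]=E[\alpha(X^x_s)W^x_s]+o(1)=\alpha(x)^2+o(1).$$
The term $y=x$ is negligible, since an irreducible walk on an infinite group is not positive recurrent. Thus $\sum_yP_s(x,y)f_{\mu_\alpha}(x,y)\to\alpha(x)^2$. It follows that any representation (\ref{mix}) of $\mu_\alpha$ satisfies $\int\beta(x)\,d\lambda=\alpha(x)$ and $\int\beta(x)^2\,d\lambda=\alpha(x)^2$, so $\lambda$ is the point mass at $\alpha$. If all stationary measures have the form (\ref{mix}), then $\mu_\alpha$ is therefore extremal.

For virtually nilpotent $S$, (\ref{mix}) is given by Theorem \ref{groups}. For the other groups we distinguish two cases according to the behavior of the chain $K_t$, as is done for independent walks in \cite{spitzer}, \cite{lig73} and \cite{kov}.

\subsection{Recurrent case.}

Suppose $K_t$ is recurrent. Let $\mu\in\I$ and $\bx=(x,y,x_2,\dots,x_n)\in T_{n+1}$. The function
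$$\phi(\bx)=f_\mu(x,x_2,\dots,x_n)-f_\mu(y,x_2,\dots,x_n)$$
is harmonic, and it changes sign when the first two entries are exchanged. The relative position of the first two particles equals $x^{-1}y$ at infinitely many integer times. By Lemma \ref{move} and the conditional Borel--Cantelli lemma, $\phi(X^{\bx}_{k+1})=-\phi(X^{\bx}_k)$ for infinitely many $k$, almost surely. So the bounded martingale $\phi(X^{\bx}_t)$ has limit zero, and $\phi(\bx)=0$. Thus $\mu$ is exchangeable and (\ref{mix}) holds.

\subsection{Transient case.}

Suppose $K_t$ is transient. Let $\kappa(a)$ be the total rate of the permutations whose range contains both $e$ and $a$. We claim that for $a\neq e$
\begin{equation}\label{finite}
\int_0^\infty K_t\kappa(a)\,dt=\sum_{\sigma:\,e\in R(\sigma)}q(\sigma)\int_0^\infty K_t\big(a,R(\sigma)\setminus\{e\}\big)\,dt<\infty .
\end{equation}

\subsubsection{The number of interactions.}

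By Lemma \ref{sep} and the strong Markov property,
$$\int_0^\infty K_t(a,b)\,dt=\int_0^\infty K^*_t(b,a)\,dt\leq\int_0^\infty K^*_t(a,a)\,dt=\int_0^\infty K_t(a,a)\,dt<\infty .$$
This proves (\ref{finite}) when $\theta=1$.

Now let $S$ be finitely generated and not virtually nilpotent, with a finite symmetric generating set $B\not\ni e$. By Gromov's theorem, in the form proved in \cite{vdw}, for every $d\geq1$ the balls of radius $r$ have at least $c_dr^d$ points. Such growth implies the Nash inequality (\cite{csc}; see also Section 14 of \cite{woess}): for $u\in\ell^1(S)$,
$$\|u\|_2^{2+4/d}\leq C_d\,\mathcal E(u)\,\|u\|_1^{4/d},\qquad\mathcal E(u)=\sum_{a\in S,\,h\in B}(u(ah)-u(a))^2 .$$
Let $u\in\ell^1(S\setminus\{e\})$. The matrix $K_1$ is doubly stochastic and its diagonal entries are at least $\exp(-2M)$. With Lemma \ref{move} this gives
\begin{align*}
\|u\|_2^2-\|K_1u\|_2^2&=\frac12\sum_{a,b,b'}K_1(a,b)K_1(a,b')(u(b)-u(b'))^2\\
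&\geq c\sum_{h\in B\cup B^2}\ \sum_{a:\ a\neq e,\ ah\neq e}(u(ah)-u(a))^2 .
\end{align*}
Extend $u$ to $S$ by $u(e)=u(h_0)$, for a fixed $h_0\in B$. This at most doubles $\|u\|_1$, and the last sum is at least a constant times $\mathcal E(u)$. Apply this to $u=K_k(\cdot,b)$, which has $\ell^1$ norm one. The numbers $s_k=\|K_k(\cdot,b)\|_2^2$ then satisfy $s_{k+1}\leq s_k-c's_k^{1+2/d}$, so $s_k\leq Ck^{-d/2}$ uniformly in $b$. Also $K_t(a,b)\leq\sqrt{s_{\lfloor t\rfloor}}$.

Since $d$ is arbitrary, $\sup_{a,b}K_t(a,b)\leq C_pt^{-p}$ for every $p>1$. The integral in each term of the sum in (\ref{finite}) is then at most
$$\int_0^\infty\min\{1,C_p|R(\sigma)|t^{-p}\}\,dt\leq C'_p|R(\sigma)|^{1/p}.$$
Taking $p\geq1/\theta$ proves (\ref{finite}).

\subsubsection{Comparison with independent walks.}

This step follows Liggett's method. Let $U_t$ be the semigroup of $n$ independent copies of the one-particle walk, and let $\mathsf U$ and $\mathsf L$ be the generators of $U_t$ and $P_t$ on $S^n$. A permutation that moves at most one entry of $\bx$ contributes equally to both. So for $0\leq\phi\leq1$ and $\bx\in T_n$,
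$$|(\mathsf U-\mathsf L)\phi(\bx)|\leq\kappa_n(\bx):=(n+1)\sum_{i<j}\kappa(x_i^{-1}x_j).$$
By (\ref{finite}), $g_n=\int_0^\infty P_s\kappa_n\,ds$ is finite on $T_n$, and $P_tg_n=\int_t^\infty P_s\kappa_n\,ds\to0$ there. For $\mu\in\I$, the identity $U_t-P_t=\int_0^tP_s(\mathsf U-\mathsf L)U_{t-s}\,ds$ gives
$$\Big|f_\mu(\bx)-\int\prod_{i=1}^nP_t\eta(x_i)\,\mu(d\eta)\Big|=|P_tf_\mu(\bx)-U_tf_\mu(\bx)|\leq g_n(\bx).$$
Let $\lambda$ be a weak limit point, as $t\to\infty$, of the law of $P_t\eta\in[0,1]^S$ under $\mu$. By (\ref{time}) it is carried by $\mathcal H$, and
$$\Big|f_\mu-\int f_{\nu_\beta}\,\lambda(d\beta)\Big|\leq g_n\quad\text{on }T_n,\text{ for every }n.$$
Applying $P_t$ and letting $t\to\infty$ yields (\ref{mix}). Theorem \ref{moment} is proved. $\square$

\section{Large ranges. Two examples.}\label{examples}

\begin{thm}\label{counter}
(a) There are irreducible symmetric rates on $\Z$ for which the process on two-point sets has a non-constant bounded harmonic function.

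(b) There are primitive symmetric rates on the lamplighter group $\Z_2\wr\Z$ for which $\mathcal H$ consists of constants, while some stationary distribution is not exchangeable.
\end{thm}

By (a), Theorem 2 of \cite{kov} on harmonic functions does not extend to the generality of our Theorem \ref{Zd}. By (b), Theorem \ref{moment} is false with $\theta=0$. Both examples use widely separated scales, with the largest scale seen so far unlikely to be repeated. This device is taken from \cite{fhtv}. Reading off the lamp at the origin, and averaging over large finite sets to make harmonic functions constant, go back to \cite{kv}.

\subsection{The scales.}

Let $L_0=1$. For $k\geq1$ let $L_k=\ell_k^2$, where $\ell_k$ is a power of $4$ with $\ell_k\geq8k^4L_{k-1}$. Put $r_k=1/(k(k+1))$, so that $\sum_{j\geq k}r_j=1/k$.

In each example certain finite subsets of $S$ are called {\it cells}. When a cell rings, a permutation of that cell is applied. The cells of level $0$ are the edges of a Cayley graph of degree at most three. They ring at rate one and their endpoints are transposed, which makes the rates primitive. For $k\geq1$ every site lies in exactly $L_k$ cells of level $k$, and each of them rings at rate $r_k/L_k$. Thus $M\leq4$.

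Follow two particles. A {\it stage of level} $k\geq2$ lasts until the first time $T$ at which a cell of level at least $k$ containing one of them rings. Let $J$ be the level of this last cell. Since $ET\leq k$, a class of rings whose total rate never exceeds $\lambda$ occurs at most $k\lambda$ times on average during the stage. The cells that contain a particle ring at total rate at most $8$, and those of level $k$ at total rate at most $2r_k$. Hence, with probability at least $1-10/k$,
\begin{equation}\label{regular}
\text{at most $k^2$ rings involve the particles before $T$, and }J>k .
\end{equation}

In each example we will specify sets of pairs $\mathcal G_k$ and a notion of a {\it successful} stage, with two properties. First, a stage of level $k$ started in $\mathcal G_k$ fails with probability at most $20/k$. Second, success implies that (\ref{regular}) holds, that the last cell contains both particles, and that the pair ends in $\mathcal G_J$. After a success we begin a stage of level $J$.

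\begin{lem}\label{stages}
Starting in $\mathcal G_k$ with a stage of level $k$, all stages succeed with probability at least $1-40/k$. On this event they almost surely cover the whole time axis.
\end{lem}

{\it Proof:} The cells of level $j$ that contain both particles ring at total rate at most $r_j$. So
$$E[1/J;\text{ success}]\leq k\sum_{j>k}\frac{r_j}{j}\leq\frac1{2k}.$$
By the strong Markov property, the probability that $i$ successes are followed by a failure is at most $2^{-i}\cdot20/k$. Summing over $i\geq0$ gives the first claim. The second holds because the particles are involved in rings at a bounded rate. $\square$

\subsection{Two particles on the line.}

{\it Proof of Theorem \ref{counter}(a):} The edges are the nearest neighbor pairs. The cells of level $k$ are the intervals $\{u,\dots,u+L_k-1\}$, with the involution
$$u+a+\ell_kb\ \mapsto\ u+b+\ell_ka,\qquad0\leq a,b<\ell_k .$$
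Sites with the same $b$ are said to form a row. Let $\mathcal G_k$ consist of the pairs whose distance $\Delta$ lies in $[\ell_k,L_k]$. A stage succeeds if (\ref{regular}) holds and, just before $T$, both particles lie in the same row of the last cell.

Under (\ref{regular}), the distance before $T$ stays within $2k^2L_{k-1}\leq\Delta/k^2$ of its initial value $\Delta$. In particular it stays at most $2L_k$. While that is so, the cells of level above $k$ that contain a particle, but do not have both in one row, ring at total rate at most
$$\sum_{j>k}4r_jL_k/\ell_j\leq k^{-4}.$$
So the stage fails with probability at most $11/k$. The last ring of a successful stage multiplies the distance by exactly $\ell_J$, and leaves the pair in $\mathcal G_J$.

Recall that $\ell_J$ is a power of $4$. Throughout a successful stage of level $k$, the base $4$ logarithm of the distance therefore stays within $k^{-2}$ of its initial value modulo one. If all stages succeed, it stays within $\sum_{j\geq k}j^{-2}\leq2/k$ forever. Let
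$$\phi(x,y)=\cos(2\pi\log_4|x-y|),\qquad x\neq y .$$
By Lemma \ref{stages}, $\sup_t|P_t\phi-\phi|=O(1/k)$ on $\mathcal G_k$. Any limit point of $P_t\phi$ is bounded, symmetric and harmonic on $T_2$. For large $k$ it is close to $1$ at $(0,\ell_k)$ and close to $-1$ at $(0,2\ell_k)$. $\square$

\subsection{The lamplighter group.}

{\it Proof of Theorem \ref{counter}(b):} The sites are the pairs $(\varphi,z)$, where $\varphi:\Z\to\Z_2$ is a finitely supported configuration of lamps and $z\in\Z$ is the position of the lighter. The product is
$$(\varphi,z)(\varphi',z')=(\varphi+\varphi'(\cdot-z),\,z+z').$$
An edge changes $z$ by $\pm1$ or flips $\varphi(z)$. A cell of level $k$ is given by an interval $I$ of $L_k$ integers and a finitely supported configuration off $I$. It consists of the $(\varphi,z)$ with $z\in I$ and with $\varphi$ as prescribed off $I$. When it rings, we choose $\xi\in\Z_2^I$ and a cyclic rotation $\pi$ of $I$, uniformly and independently, and apply
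$$(\varphi,z)\mapsto(\varphi+\xi,\pi(z))$$
to the whole cell. These maps form a group that acts transitively on the cell. So the rates are symmetric, and each particle in the cell is sent to a uniform point of it. The construction is shift invariant.

The {\it size} of $(\varphi,z)$ is the least $b$ such that $[-b,b]$ contains $z$ and the support of $\varphi$. A ring of level $i$ moves the lighter by at most $L_i$ and alters only lamps within $L_i$ of it.

\medskip
{\bf One particle.} Fix $x$, and take $k\geq2$ so large that $x$ has size at most $L_{k-1}$. Let $T$ be the first time that a cell of level at least $k$ containing $X^x_t$ rings. Its level equals $j$ with probability $kr_j$, independently of the earlier motion. With probability at least $1-4/k$, the size just before $T$ is at most $b=(k^2+1)L_{k-1}$.

Let $\lambda_j$ be the law of a uniform point in a uniformly chosen cell of level $j$ containing the identity. A site of size at most $b$ shares all but at most $2b$ of its $L_j$ cells of level $j$ with the identity, and $2b/L_j\leq1/k$ for $j\geq k$. So the law of $X^x_T$ is within $5/k$ in total variation of $\sum_{j\geq k}kr_j\lambda_j$, which does not depend on $x$. For $\alpha\in\mathcal H$ we have $\alpha(x)=E\alpha(X^x_T)$. Letting $k\to\infty$ shows that $\alpha$ is constant.

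\medskip
{\bf Two particles.} Let $\mathcal G_k$ be the set of pairs in which both sites have size at most $2L_k$ and both lighters satisfy $|z|\geq L_k/k^2$. A stage succeeds if (\ref{regular}) holds, the interval of the last cell contains $[-3L_k,3L_k]$, and both lighters end with $|z|\geq L_J/J^2$.

Note that $k^2L_{k-1}<L_k/k^2$. Under (\ref{regular}), neither particle has its lamp at $0$ altered before $T$, and both sizes stay at most $3L_k$ before $T$. In a successful stage the last cell thus contains both particles, and the pair ends in $\mathcal G_J$. While the sizes are at most $3L_k$, the rings of level above $k$ that would cause a failure have total rate at most
$$\sum_{j>k}r_j\Big(\frac{12L_k}{L_j}+\frac6{j^2}\Big)\leq\frac7{k^3}.$$
So a stage fails with probability at most $20/k$, and Lemma \ref{stages} applies.

The last ring of a successful stage adds the same $\xi$ to both lamp configurations. Hence the difference of the two lamps at $0$ is constant throughout the stage. Choose $(x,y)\in\mathcal G_{100}$ with different lamps at $0$. With probability at least $3/5$, the lamps at $0$ of $X^x_t$ and $X^y_t$ differ for all $t$.

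Start the permutation process from $\eta_0(\varphi,z)=\varphi(0)$, and let $\mu$ be a weak limit point of its law. Then $\mu\in\I$, and by duality $\mu\{\eta(x)\neq\eta(y)\}\geq3/5$. Under $\nu_\rho$ this probability is $2\rho(1-\rho)\leq1/2$. So $\mu$ is not exchangeable. $\square$

\medskip
One case is left open. Some infinitely generated groups are not virtually nilpotent, and yet all their irreducible random walks have only constant bounded harmonic functions (see \cite{fhtv}). On these groups Theorem \ref{moment} gives $\I_e=\{\nu_\rho\}$ for primitive rates with ranges of finite mean size. We do not know whether the moment assumption is needed there.

\begin{thebibliography}{99}

\bibitem{csc} T.~Coulhon and L.~Saloff-Coste, \textit{Isop\'erim\'etrie pour les groupes et les vari\'et\'es}, Rev. Mat. Iberoamericana \textbf{9} (1993), 293--314.

\bibitem{dm} J.~D.~Dixon and B.~Mortimer, \textit{Permutation Groups}, Springer, 1996.

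\bibitem{vdw} L.~van den Dries and A.~J.~Wilkie, \textit{Gromov's theorem on groups of polynomial growth and elementary logic}, J. Algebra \textbf{89} (1984), 349--374.

\bibitem{dyn} E.~B.~Dynkin and M.~B.~Maljutov, \textit{Random walk on groups with a finite number of generators}, Dokl. Akad. Nauk SSSR \textbf{137} (1961), 1042--1045.

\bibitem{fhtv} J.~Frisch, Y.~Hartman, O.~Tamuz and P.~Vahidi Ferdowsi, \textit{Choquet--Deny groups and the infinite conjugacy class property}, Ann. of Math. \textbf{190} (2019), 307--320.

\bibitem{gpv} M.~Z.~Guo, G.~C.~Papanicolaou and S.~R.~S.~Varadhan, \textit{Nonlinear diffusion limit for a system with nearest neighbor interactions}, Comm. Math. Phys. \textbf{118} (1988), 31--59.

\bibitem{jaw} W.~Jaworski, \textit{Countable amenable identity excluding groups}, Canad. Math. Bull. \textbf{47} (2004), 215--228.

\bibitem{kv} V.~A.~Kaimanovich and A.~M.~Vershik, \textit{Random walks on discrete groups: boundary and entropy}, Ann. Probab. \textbf{11} (1983), 457--490.

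\bibitem{kov} Y.~Kovchegov, \textit{Exclusion processes with multiple interactions}, arXiv:math/0407005 (2004).

\bibitem{lig73} T.~M.~Liggett, \textit{A characterization of the invariant measures for an infinite particle system with interactions}, I and II, Trans. Amer. Math. Soc. \textbf{179} (1973), 433--453, and \textbf{198} (1974), 201--213.

\bibitem{ips} T.~M.~Liggett, \textit{Interacting Particle Systems}, Springer, 1985.

\bibitem{rs} F.~Redig and F.~Sau, \textit{Factorized duality, stationary product measures and generating functions}, arXiv:1702.07237 (2017).

\bibitem{rw} F.~Redig and H.~van Wiechen, \textit{Ergodic theory of multi-layer interacting particle systems}, arXiv:2203.12462 (2022).

\bibitem{spitzer} F.~Spitzer, \textit{Recurrent random walk of an infinite particle system}, Trans. Amer. Math. Soc. \textbf{198} (1974), 191--199.

\bibitem{woess} W.~Woess, \textit{Random Walks on Infinite Graphs and Groups}, Cambridge University Press, 2000.

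\end{thebibliography}

\end{document}
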